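\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\PSL}{{\mathrm{PSL}}}
\newcommand{\PSU}{{\mathrm{PSU}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\Out}{{\mathrm{Out}}}
\newcommand{\Irr}{{\mathrm{Irr}}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bN}{{\mathbf{N}}}
\newcommand{\bZ}{{\mathbf{Z}}}
\newcommand{\Al}{\textup{\textsf{A}}}
\newcommand{\Sy}{\textup{\textsf{S}}}

\begin{document}

\title[A short proof of the Hung--Mar\'oti bounds]
{A short proof of the Hung--Mar\'oti bounds for\\
$p$-regular classes and $p$-rational characters}
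\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hung and Mar\'oti proved that if a prime $p$ divides the order of a
finite group, then its $p$-elements and $p$-regular elements together
fill at least $2\sqrt{p-1}$ conjugacy classes, and they determined when
equality holds. We give a short proof which needs no computer
calculation. It includes a one-page proof, for all primes, of Mar\'oti's
inequality for coprime linear groups. The companion bound for
$p$-rational and $p'$-rational characters follows as well.
\end{abstract}

\maketitle


\section{Introduction}

A finite group $G$ whose order has a large prime divisor $p$ must have a
large number $k(G)$ of conjugacy classes. Pyber noticed that Brauer's
results in \cite{Brauer} give $k(G)\geq 2\sqrt{p-1}$ when
$p^2\nmid |G|$. H\'ethelyi and K\"ulshammer \cite{HK} obtained the same
bound for solvable groups. After contributions by Malle \cite{Malle},
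Keller \cite{Keller} and others, Mar\'oti \cite{Maroti} established it in
general.

Hung and Mar\'oti then showed that two kinds of classes are already
enough. Write $k_p(G)$ for the number of classes of non-trivial
$p$-elements of $G$, and $k_{p'}(G)$ for the number of classes of
$p$-regular elements, that is, of elements of order prime to $p$. Call
$G$ \emph{extremal} if $p-1$ is a square and
$G\cong C_p\rtimes C_{\sqrt{p-1}}$ with $\bC_G(C_p)=C_p$. Our purpose is
to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{HM}}]\label{thm-classes}
Let $p$ be a prime divisor of the order of a finite group $G$. Then
\[
k_p(G)+k_{p'}(G)\geq 2\sqrt{p-1},
\]
and equality holds precisely when $G$ is extremal.
\end{theorem}

There is a parallel statement for characters. A character is
\emph{$p$-rational} if its values lie in the $n$th cyclotomic field for
some $n$ prime to $p$, and \emph{$p'$-rational} if they do so for some
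power $n$ of $p$. Let $\rho(G)$ count the irreducible characters of $G$
that have at least one of these two properties.

\begin{theorem}[{\cite[Theorem 1.3]{HM}}]\label{thm-characters}
Let $p$ be a prime divisor of the order of a finite group $G$. Then
$\rho(G)\geq 2\sqrt{p-1}$, and equality holds precisely when $G$ is
extremal.
\end{theorem}

As in \cite{HM}, induction reduces Theorem~\ref{thm-classes} to groups
with a minimal normal subgroup $N$ of index prime to $p$. All the work
lies in the two resulting cases, and we shorten both.

For abelian $N$ one needs an inequality for coprime linear groups. In
\cite{HM} it is quoted from \cite{Maroti} when $p\geq 59$, and deduced
with the help of the classification of groups with few classes when
$p<59$. The proof in \cite{Maroti} goes through field extensions, tensor
decompositions, groups of symplectic type and quasisimple groups. Fan's
recent bound for projective characters \cite[Section 2]{Fan} rests on a
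similar structural analysis. We avoid it by means of the elementary
estimate
\[
|H|<n^{k(H)}\qquad\text{for finite } H\leq\GL_n(\CC),\ n\geq 3,
\]
which combines Blichfeldt's product of character values
\cite{Blichfeldt} with Solomon's remark on the row sums of a character
table \cite{Solomon}. It shows at once that a counterexample of degree
$n\geq3$ has $p\geq 37$ and $n<\sqrt p$. In that range it is enough to
compare $|H|$ with Collins' form of Jordan's theorem \cite{Collins},
which Fan also uses, for individual components of small degree.

For non-abelian $N$, Hung and Mar\'oti estimate class numbers for every
simple group and every prime. This takes four sections and many computer
calculations. However, all the pairs in their table of exceptions have
cyclic Sylow $p$-subgroups, and there the theory of Brauer and Dade
applies. For the other pairs $p$ is so small that one rough count of
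semisimple and unipotent classes suffices. The division into cyclic and
non-cyclic Sylow subgroups is not new: Hung, Sambale and Tiep use it in
\cite{HST}, and their Theorem~6.2 is the closest antecedent of our
Theorem~\ref{thm-simple}. The use of maximal tori of nearly coprime
orders follows \cite{BPS,HM}. By the argument of \cite[Section 3]{HST},
the inequality in Theorem~\ref{thm-classes} can also be reduced to the
abelian case through Alperin's weight conjecture, of which a proof has
been announced in \cite{OpenAI}. We make no use of this.

Our proof of Theorem~\ref{thm-classes} still depends on the
classification of finite simple groups. It enters through the standard
data on simple groups used in Section~\ref{sec-simple}, through Collins'
theorem, and, for the case of equality, through the existence of blocks
of defect zero. No result of \cite{Fan,HM,HST,Maroti} is assumed. The
further bounds \cite[Theorems 1.2 and 1.4]{HM} are neither needed nor
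reproved.

Sections~\ref{sec-simple} and~\ref{sec-linear} deal with simple groups
and with coprime linear groups. Theorem~\ref{thm-classes} is then
deduced in Section~\ref{sec-classes}, and Theorem~\ref{thm-characters}
in Section~\ref{sec-characters}.


\section{Simple groups with non-cyclic Sylow subgroups}\label{sec-simple}

For a non-abelian finite simple group $S$, let $b=b(S)$ be the number of
$\Aut(S)$-orbits on the $p$-regular elements of $S$.

\begin{theorem}\label{thm-simple}
If $p\leq 3$, or if the Sylow $p$-subgroups of $S$ are not cyclic, then
$b>2\sqrt{p-1}$.
\end{theorem}

Elements of different orders lie in different orbits. Thus Burnside's
$p^aq^b$-theorem gives $b\geq3$, which settles $p\leq3$. In the rest of
this section $p\geq5$ and the Sylow $p$-subgroups of $S$ are not cyclic.

\subsection{Alternating and sporadic groups}

\begin{lemma}\label{lem-alt}
Theorem~\ref{thm-simple} holds for the alternating groups, the sporadic
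groups and the Tits group.
\end{lemma}

\begin{proof}
If $S=\Al_n$, then $n\geq2p$. So $2$ and all odd numbers below $2p$ are
element orders, and $b\geq p>2\sqrt{p-1}$. For the other groups we read
off the following from \cite{Atlas}, given that $p^2$ divides $|S|$.
Either $p\leq7$, $|S|$ has at least four prime divisors and $S$ has an
element of order $4$, so that $b\geq5$; or $p\in\{11,13\}$ and $S$ is
$J_4$ or the Monster, so that $|S|$ has at least ten prime divisors and
$b\geq10$.
\end{proof}

\subsection{Groups of Lie type}
Let $S=\GC^F/\bZ(\GC^F)$, where $\GC$ is a simple simply connected
algebraic group of rank $r$ in characteristic $\ell$, and $F$ is a
Steinberg endomorphism. Let $q=\ell^f$ be the usual field parameter, as
in $\PSU_n(q)$ or ${}^2F_4(q)$. Fix an $F$-stable maximal torus $\TC$
with Weyl group $W$, and put $T_w=\{t\in\TC: F(t)=t^w\}$ for $w\in W$.
For orders and automorphisms we refer to \cite[Sections 2.2 and
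2.5]{GLS}.

\begin{lemma}\label{lem-average}
The number of $\Aut(S)$-orbits on the $p$-regular semisimple elements of
$S$ is at least $M/|\Out(S)|$, where
$M=|W|^{-1}\sum_{w\in W}|T_w|_{p'}$.
\end{lemma}

\begin{proof}
Every $F$-stable semisimple class of $\GC$ meets $\GC^F$ in a single
class, and these classes correspond to the $F$-stable $W$-orbits on
$\TC$ \cite[Section 3.7]{Carter}. Each such orbit accounts for exactly
$|W|$ pairs $(w,t)$ with $t\in T_w$. Hence $\GC^F$ has $M$ classes of
$p$-regular semisimple elements. They yield at least $M/|\bZ(\GC^F)|$
classes of $S$. These are fixed by the diagonal automorphisms, which
come from conjugation in $\GC$ and form a subgroup of order
$|\bZ(\GC^F)|$ in $\Out(S)$.
\end{proof}

\begin{lemma}\label{lem-defining}
Theorem~\ref{thm-simple} holds if $p=\ell$, and also if $S$ is a Suzuki
or Ree group.
\end{lemma}

\begin{proof}
Let $p=\ell$. Then $M=q^r=p^{rf}$ by \cite[Theorem 3.7.6]{Carter}, and
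$rf\geq2$ since $S\neq\PSL_2(p)$. We have $|\Out(S)|\leq3rf$, except in
type $D_4$, where $|\Out(S)|\leq6rf$ and $rf\geq4$. In both cases
$b\geq p^2/6>2\sqrt{p-1}$.

The Sylow $p$-subgroups of ${}^2B_2(q)$ and ${}^2G_2(q)$ are cyclic. If
$S={}^2F_4(q)$ with $q\geq8$, then $p$ divides $q^4-1$, so
$p-1\leq q+\sqrt{2q}$. One twelfth of the $T_w$ have order
$\tau=q^2+\sqrt{2q^3}+q+\sqrt{2q}+1$ (see \cite{BPS}). This number
divides $q^4-q^2+1$ and so is prime to $p$. As $S$ has elements of
orders $2$, $4$, $8$ and $16$, we get
$b\geq4+\tau/(12f)>2(q+\sqrt{2q})^{1/2}$.
\end{proof}

We exclude these cases from now on. Let $d$ be the order of $q$ modulo
$p$, so that $p$ divides the cyclotomic value $\Phi_d(q)$. The $p$-rank
of $\GC^F$ is the multiplicity of $\Phi_d$ in the order polynomial of
$\GC^F$ \cite[Theorem 4.10.3]{GLS}. Thus $\Phi_d^2$ divides this
polynomial, and the order formulas give
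\begin{equation}\label{eq-rank}
r\geq2\varphi(d).
\end{equation}

\begin{lemma}\label{lem-unipotent}
The non-trivial unipotent elements of $S$ form at least $r$ orbits under
$\Aut(S)$. Moreover $b\geq r+3$. If $q=2$ then $b\geq2r-1$, and if $q=4$
then $b\geq2r+1$.
\end{lemma}

\begin{proof}
For each $1\leq j\leq r$ there is a Levi subgroup $\LC$ of semisimple
rank $j$ whose $\GC$-class is $F$-stable. Indeed, take
$A_1,D_2,\dots,D_r$ in type ${}^2D_r$, take $A_1,A_2,A_1^3,D_4$ in type
${}^3D_4$, and take any Levi subgroups in the other types. If $u$ is a
regular unipotent element of $\LC$, then $u^{\GC}$ is $F$-stable and so
meets $\GC^F$. Also $\bZ(\LC)^\circ$ is a maximal torus of
$\bC_{\GC}(u)$, which therefore has rank $r-j$. Automorphisms of $S$ are
induced by bijective endomorphisms of $\GC$ and preserve this rank. This
proves the first claim.

If $|S|$ has $\omega$ prime divisors, it follows that
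$b\geq1+r+(\omega-2)$. The eight simple groups with $\omega=3$ have
cyclic Sylow subgroups for all primes above $3$ (see \cite{Herzog}), so
$\omega\geq4$. Finally, the order polynomial has at least $r+1$ distinct
cyclotomic factors. Zsigmondy's theorem then gives $\omega\geq r$ for
$q=2$ and $\omega\geq r+2$ for $q=4$.
\end{proof}

\begin{table}[ht]
\caption{Some maximal tori. Here $\epsilon=1$ for the untwisted and
$\epsilon=-1$ for the twisted type. The starred entry is to be replaced
by $24$ for $\mathrm{P}\Omega_8^+(q)$ with $q$ odd.\label{table-tori}}
\begin{center}\small
\begin{tabular}{lcccc}
\hline
type & $h$ & $|T_w|$ & proportion of $w$ & $|\Out(S)|/f\leq$\\
\hline
$A_r^\epsilon$ & $r+1$ & $(q^{r+1}-\epsilon^{r+1})/(q-\epsilon)$ &
 $1/(r+1)$ & $2(r+1)$\\
 & & $q^r-\epsilon^r$ & $1/r$ & \\
$B_r$, $C_r$ & $2r$ & $q^r\pm1$ & $1/(2r)$ each & $2$\\
$D_r^\epsilon$ & $2r-2$ & $q^r-\epsilon$ & $1/r$ & $8^*$\\
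 & & $(q^{r-1}-1)(q-\epsilon)$ & $1/(2r-2)$ & \\
 & & $(q^{r-1}+1)(q+\epsilon)$ & $1/(2r-2)$ & \\
$G_2$ & $6$ & $\Phi_3(q)$ & $1/6$ & $2$\\
${}^3D_4$ & $6$ & $\Phi_{12}(q)$ & $1/4$ & $3$\\
$F_4$ & $12$ & $\Phi_{12}(q)$ & $1/12$ & $2$\\
$E_6$ & $12$ & $\Phi_9(q)$ & $1/9$ & $6$\\
${}^2E_6$ & $12$ & $\Phi_{18}(q)$ & $1/9$ & $6$\\
$E_7$ & $18$ & $q^7\pm1$ & $1/14$ each & $2$\\
$E_8$ & $30$ & $\Phi_{30}(q)$ & $1/30$ & $1$\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{lemma}\label{lem-tori}
Let $h$ be the Coxeter number of $W$. If $p>\max\{7,r+1\}$, then
\[
b\geq r+\frac{(q-1)(q^{r-1}-1)}{h\,|\Out(S)|}.
\]
\end{lemma}

\begin{proof}
Table~\ref{table-tori} lists some standard tori (see
\cite{BPS,CarterWeyl}); in the classical types they belong to signed
permutations with one long cycle. Each listed order is at least
$(q-1)(q^{r-1}-1)$ and each proportion is at least $1/h$. By
Lemmas~\ref{lem-average} and~\ref{lem-unipotent} it is enough to find,
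in each type, one listed order that is prime to $p$.

In type $A_r^\epsilon$ a prime dividing both orders divides $r+1$. In
types $B_r$, $C_r$ and $E_7$ it is $2$. In type $D_r^\epsilon$ a prime
dividing all three orders divides both $q-\epsilon$ and $q+\epsilon$, so
it is $2$. In the other types the order is $\Phi_i(q)$ for a simple
factor $\Phi_i$ of the order polynomial. Then $i\neq d$ and $p\nmid i$,
whence $p\nmid\Phi_i(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-simple}]
Since $b\geq r+3\geq5$, we may assume that $p>\max\{7,r+1\}$. If
$S=\mathrm{P}\Omega_8^+(q)$ with $q$ odd, then $d\in\{1,2,4\}$. Hence
$11\leq p\leq(q^2+1)/2$ and $q\geq5$, and Lemma~\ref{lem-tori} gives
\[
b\geq4+\frac{(q-1)(q^3-1)}{144f}>\sqrt2\,q>2\sqrt{p-1}.
\]
For all other groups the table shows that $h\,|\Out(S)|\leq2(r+1)^2f$,
so
\[
b\geq B(r,q):=r+\frac{(q-1)(q^{r-1}-1)}{2(r+1)^2f}.
\]
This function increases with $r$. Put $j=\varphi(d)$ and recall from
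\eqref{eq-rank} that $r\geq2j$.

\smallskip
1) Let $j=1$. As $p\geq11$ divides $q\pm1$, either $q\geq23$ or
$(q,p)=(16,17)$. For $q\geq23$ we have $B(2,q)>2\sqrt q$, the closest
case being $B(2,32)>12.6$. For $q=16$ we need $b>8$. This holds if
$r\geq3$, since $B(3,16)>32$. If $r=2$, then $S$ is $\PSU_3(16)$,
$\Sp_4(16)$ or $G_2(16)$. Here $h\,|\Out(S)|\leq32$, so
$b\geq2+225/32>8$.

\smallskip
2) Let $j=2$. Then $p\leq q^2+q+1$, so $2\sqrt{p-1}<2q+1$. For $q\geq5$
we have $B(4,q)>2q+1$, the closest case being $B(4,5)>13.9$. For
$q\leq4$, Lemma~\ref{lem-unipotent} gives $b\geq2q+1$.

\smallskip
3) Let $j\geq4$. Then
$p\leq\Phi_d(q)<q^j\prod_{i\geq1}(1-2^{-i})^{-1}<\frac72q^j$. If
$q\geq3$ or $j\geq8$, then $B(2j,q)>\sqrt{14q^j}$, the closest cases
being $B(8,3)>34.9$ and $B(16,2)>72$. If $q=2$ and $j=4$ or $6$, then
$\Phi_d(2)\leq31$ or $127$, respectively. Lemma~\ref{lem-unipotent}
gives $b\geq15$ or $23$, which is enough.
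\end{proof}


\section{Coprime linear groups}\label{sec-linear}

The following is due to Mar\'oti \cite{Maroti} for $p\geq59$, and to
Hung and Mar\'oti \cite{HM} for the remaining primes.

\begin{theorem}\label{thm-linear}
Let $H$ be a finite group of order prime to $p$, and let $V$ be a
faithful irreducible $\FF_pH$-module with $|V|>p$. If $H$ has $m$ orbits
on $V\setminus\{0\}$, then $k(H)+m>2\sqrt{p-1}$.
\end{theorem}

We first prove the estimate stated in the introduction.

\begin{lemma}\label{lem-order}
If $H\leq\GL_n(\CC)$ is finite and $n\geq3$, then $|H|<n^{k(H)}$.
\end{lemma}

\begin{proof}
Let $\chi$ be the natural character, and let $g_1=1,g_2,\dots,g_k$
represent the classes of $H$. Let $\theta$ be the product of the
following class functions: one factor $\chi-\chi(g_i)$ for each
non-trivial real class, and one factor
$\chi+\overline\chi-\chi(g_i)-\overline{\chi(g_i)}$ for each pair of
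mutually inverse non-real classes. Then $\theta$ vanishes on
$H\setminus\{1\}$, and it is a combination of characters with algebraic
integer coefficients. So $\theta(1)/|H|=[\theta,1_H]$ is an algebraic
integer. The factors of $\theta(1)$ are positive and are permuted by
Galois automorphisms. Hence $\theta(1)$ is a positive rational number,
and $|H|\leq\theta(1)$.

Put $x_i=\mathrm{Re}\,\chi(g_i)/n$. Since $y\leq\exp(y-1)$ for real $y$
and $\exp(1)<n$, the two kinds of factors of $\theta(1)$ satisfy
\[
n(1-x_i)\leq n\exp(-x_i),\qquad
2n(1-x_i)\leq n\exp(1-2x_i)\leq\bigl(n\exp(-x_i)\bigr)^2.
\]
The sum $\sum_{i=1}^k\chi(g_i)$ is non-negative, being the inner product
of $\chi$ with the character of the conjugation action. Thus
$x_2+\dots+x_k\geq-1$, and $\theta(1)\leq n^{k-1}\exp(1)<n^k$.
\end{proof}

Let $X\leq\GL_d(\CC)$ be finite and primitive. By \cite[Theorem
A]{Collins} we have $|X:\bZ(X)|\leq(d+1)!$, except that for
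$d=2,3,\dots,9$ and $12$ the bounds are $60$, $360$, $25920$, $25920$,
$6531840$, $1451520$, $348364800$, $4199040$ and $448345497600$. We only
need that
\begin{equation}\label{eq-jordan}
|X:\bZ(X)|\leq
\begin{cases}
60&\text{if } d=2,\\
\max\{30,d+1\}^{d-1}&\text{if } d\neq2.
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-linear}]
Put $k=k(H)$ and $s=k+m$, and suppose that $s\leq2\sqrt{p-1}$. Then
$km\leq s^2/4\leq p-1$. Let $n$ be the dimension of $V$ over the field
$\mathrm{End}_H(V)$. Over this field $V$ is absolutely irreducible. As
$p\nmid|H|$, its Brauer character realizes $H$ as an irreducible
subgroup of $\GL_n(\CC)$. Counting vectors gives
\begin{equation}\label{eq-vectors}
p^n\leq|V|\leq m|H|+1.
\end{equation}
If $n=1$, then $|H|=k$ and $|V|\leq p$, contrary to the hypothesis. So
$n\geq2$, and $|H|\geq k(p^n-1)/(p-1)>kp^{n-1}$.

Choose a decomposition $\CC^n=U_1\oplus\dots\oplus U_t$ into non-zero
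subspaces permuted by $H$, with $t$ maximal. The stabilizer of $U_1$
induces on $U_1$ a primitive group $X$ of degree $d=n/t$. Put
$J=|X:\bZ(X)|$. The elements of $H$ that act as a scalar on each $U_i$
form a subgroup of index at most $t!\,J^t$. Conjugation in $H$ only
permutes these $t$ scalars, so this subgroup has order at most $t!\,k$.
Therefore
\begin{equation}\label{eq-blocks}
p^{n-1}<|H|/k\leq(t!)^2J^t.
\end{equation}

Suppose that $n\geq3$. By \eqref{eq-vectors} and Lemma~\ref{lem-order}
we have $p^n\leq mn^k\leq n^{s-1}$, and so
\[
s^2/4+1\leq p\leq n^{(s-1)/n}\leq3^{(s-1)/3}.
\]
For $s\leq9$ the first term exceeds the last, and for $s=10$ there is no
prime between them. Hence $s\geq11$ and $p\geq37$. Since $s<2\sqrt p$,
the middle inequality also gives $(\sqrt p)^{1/\sqrt p}<n^{1/n}$. As
$x^{1/x}$ decreases for $x\geq3$, we conclude that $n<\sqrt p$. Now
$(t!)^2\leq t^{2(t-1)}\leq(p/d^2)^{t-1}$, and \eqref{eq-blocks} yields
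\[
J>p^{d-1}d^{\,2-2/t}.
\]
If $d\neq2$, this contradicts \eqref{eq-jordan}, because
$p>\max\{30,d+1\}$. If $d=2$, then $t\geq2$ and $J>2p>60$, which again
contradicts \eqref{eq-jordan}.

Finally let $n=2$. Then $k\geq3$, so $p\geq5$, and \eqref{eq-blocks}
forces $t=1$. Thus $H$ is primitive, $Z=\bZ(H)$ is non-trivial, and
$H/Z$ is $\Al_4$, $\Sy_4$ or $\Al_5$. These groups have $3$, $3$ and $4$
classes of elements of order other than $2$. A preimage of such an
element has non-zero trace, so each of these classes lifts to $|Z|$
classes of $H$. It follows that $|H|\leq15k$ and $k>3|Z|\geq6$. But then
$s\geq8$ and $p\geq17>|H|/k$, contradicting \eqref{eq-blocks}.
\end{proof}


\section{Classes of $p$-elements and of $p$-regular elements}
\label{sec-classes}

Two more lemmas are needed for Theorem~\ref{thm-classes}. We write
$\kappa(G)=k_p(G)+k_{p'}(G)$.

\begin{lemma}\label{lem-quotient}
Let $G$ be a finite group, $N\unlhd G$ and $U\leq G$.
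\begin{itemize}
\item[(i)] $k_p(G/N)\leq k_p(G)$, with strict inequality if $p$ divides
$|N|$.
\item[(ii)] $k_{p'}(G/N)\leq k_{p'}(G)$, with strict inequality if $N$
is not a $p$-group.
\item[(iii)] $k_{p'}(U)\leq|G:U|\,k_{p'}(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
Every $p$-element or $p$-regular element of $G/N$ lifts to an element of
the same kind, and in the cases indicated the identity also has a
non-trivial lift. For (iii), a class of $G$ splits into at most $|G:U|$
orbits under $U$.
\end{proof}

\begin{lemma}\label{lem-cyclic}
Let $p\geq5$, and let $A$ be an almost simple group whose socle has order
divisible by $p$. Suppose that a Sylow $p$-subgroup $P$ of $A$ is
cyclic, and put $e=|\bN_A(P):\bC_A(P)|$. Then $k_p(A)=(|P|-1)/e$ and
$k_{p'}(A)>e$.
\end{lemma}

\begin{proof}
The $p'$-group $\bN_A(P)/\bC_A(P)$ acts semiregularly on
$P\setminus\{1\}$ and controls fusion there, by Burnside's lemma. This
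gives $k_p(A)$. By \cite{Dade}, the principal $p$-block of $A$ has
exactly $e$ irreducible Brauer characters. Every non-abelian simple
group has a $p$-block of defect zero when $p\geq5$; see \cite{GO}, which
completes work of Michler and Willems. A block of $A$ covering such a
block of the socle is not principal, so it supplies a further Brauer
character.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-classes}]
We use induction on $|G|$. If $p$ divides $|G/N|$ for some
$1\neq N\unlhd G$, then $\kappa(G)>\kappa(G/N)\geq2\sqrt{p-1}$ by
Lemma~\ref{lem-quotient}. So assume that every proper quotient of $G$ is
a $p'$-group, and let $N$ be a minimal normal subgroup.

Suppose that $N$ is abelian. Then $G=N\rtimes H$ for a $p'$-group $H$,
by the Schur--Zassenhaus theorem. The action of $H$ on $N$ is
irreducible, and it is faithful because $p$ divides $|G/\bC_H(N)|$. If
$|N|>p$, then $\kappa(G)>2\sqrt{p-1}$ by Theorem~\ref{thm-linear}. If
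$|N|=p$, then $H$ is cyclic and
\[
\kappa(G)=\frac{p-1}{|H|}+|H|\geq2\sqrt{p-1},
\]
with equality exactly when $|H|=\sqrt{p-1}$, that is, when $G$ is
extremal.

Now let $N=S^{g_1}\times\dots\times S^{g_t}$, where $S$ is non-abelian
simple and $g_1=1,g_2,\dots,g_t$ is a transversal of $U=\bN_G(S)$ in
$G$. Elements of $S$ that are conjugate in $G$ are conjugate in $U$, so
$k_{p'}(G)\geq b(S)$. By Theorem~\ref{thm-simple} we may assume that
$p\geq5$ and that $S$ has cyclic Sylow $p$-subgroups. The almost simple
group $A=U/\bC_G(S)$ has socle $S$, and $A/S$ is a quotient of the
$p'$-group $U/N$. So Lemma~\ref{lem-cyclic} applies to $A$.

Let $x\in S$ run through representatives of the classes of non-trivial
$p$-elements of $A$, and let $1\leq i\leq t$. The elements
$x^{g_1}\cdots x^{g_i}$ are pairwise non-conjugate in $G$, since
conjugation preserves both the number of non-trivial coordinates and
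their $G$-classes. Hence $k_p(G)\geq t\,k_p(A)$. On the other hand,
$k_{p'}(G)\geq k_{p'}(A)/t$ by Lemma~\ref{lem-quotient}. The factors $t$
cancel (a similar cancellation is used for imprimitive modules in
\cite[Proposition 2.2]{Fan}), and we obtain
\[
\kappa(G)\geq2\sqrt{k_p(G)\,k_{p'}(G)}
\geq2\sqrt{k_p(A)\,k_{p'}(A)}>2\sqrt{p-1}.\qedhere
\]
\end{proof}


\section{$p$-Rational and $p'$-rational characters}\label{sec-characters}

It remains to deduce Theorem~\ref{thm-characters}. We use three facts,
which are also used in \cite[Section 9]{HM}.

\begin{itemize}
\item[(a)] For odd $p$, a finite group $G$ has at least $k_{p'}(G)$
irreducible $p$-rational characters. Indeed, the automorphisms of the
$|G|$th cyclotomic field that fix the roots of unity of order prime to
$p$ form a cyclic group. It fixes every $p$-regular class, and Brauer's
permutation lemma applies.

\item[(b)] An irreducible character of a normal Sylow subgroup has an
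extension to its inertia group with the same field of values
\cite[Corollary 6.4]{Navarro}.

\item[(c)] A non-abelian simple group $S$ has a character
$1\neq\psi\in\Irr(S)$ that extends to a rational-valued character of
$\Aut(S)$ \cite[Lemma 4.1]{HSTV}. If $S^j$ is normal in a finite group
$X$, then $\psi\times\dots\times\psi$ extends to a rational-valued
character of $\Aut(S)\wr\Sy_j$, and hence to one of $X/\bC_X(S^j)$.
\end{itemize}

\begin{lemma}\label{lem-rho}
Let $N\cong S^t$ be a non-abelian minimal normal subgroup of $G$, with
$S$ simple. If $p$ divides $|N|$ but not $|G/N|$, then
$\rho(G)>2\sqrt{p-1}$.
\end{lemma}

\begin{proof}
Let $p=2$, so that three characters are needed. If $G\neq N$, the
odd-order group $G/N$ provides them. Otherwise $G$ is simple. By
\cite{NT}, it then has at least three rational irreducible characters
unless $G=\PSL_2(q)$ with $q$ an odd power of $3$. In that case we take
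$1_G$ and the two characters of degree $(q-1)/2$, whose values lie in
$\QQ(\sqrt{-3})$.

Let $p$ be odd. By (a) and Theorem~\ref{thm-simple} we may assume that
$p\geq5$ and that $S$ has a cyclic Sylow $p$-subgroup $P$. Define $U$,
$A$ and $e$ as in Section~\ref{sec-classes}.

We claim that $\rho(A)>2\sqrt{p-1}$. By (a) and Lemma~\ref{lem-cyclic},
$A$ has more than $e$ irreducible $p$-rational characters, which is
enough if $e=p-1$. If $e<p-1$, then by \cite{Dade} the irreducible
characters in the principal block that are not $p$-rational are the
$(|P|-1)/e$ exceptional ones, and they have distinct restrictions to
$P$. A Galois automorphism fixing the $p$-power roots of unity permutes
them and preserves these restrictions, so they are $p'$-rational. Thus
$\rho(A)>e+(p-1)/e$, and the claim follows.

It is now enough to show that $\rho(G)\geq\rho(A)$. This is clear for
$t=1$, so let $t\geq2$. By Clifford's correspondence, the irreducible
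characters of $A$ that are non-trivial on $S$ induce from $U$ to
distinct irreducible characters of $G$. Induction does not enlarge their
fields of values, and they lie over characters of $N$ with exactly one
non-trivial factor. There are at most $k(U/N)$ other irreducible
characters of $A$, and we make up for them with (c) and Gallagher's
theorem. If $t\geq3$, then $1\times\psi\times\dots\times\psi$ has inertia
group $U$, and $k(U/N)$ irreducible $p$-rational characters of $G$ lie
over it. If $t=2$, then $2k(G/N)\geq k(U/N)$ such characters lie over
$1\times1$ or $\psi\times\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-characters}]
Suppose first that $G$ has a normal Sylow $p$-subgroup $P$. The
$k_{p'}(G)$ irreducible characters of $G/P$ are $p$-rational. By Brauer's
permutation lemma, $G$ has $k_p(G)$ orbits on
$\Irr(P)\setminus\{1_P\}$. By (b) and Clifford's correspondence, a
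$p'$-rational irreducible character lies over each orbit. Hence
$\rho(G)\geq\kappa(G)$. Since an extremal group has exactly
$2\sqrt{p-1}$ irreducible characters, the result follows from
Theorem~\ref{thm-classes}.

For all other $G$ we prove strict inequality by induction. Let $N$ be a
minimal normal subgroup. If $p\nmid|G/N|$, then $N$ is non-abelian and
Lemma~\ref{lem-rho} applies. Otherwise, as $\rho(G)\geq\rho(G/N)$, we
may assume that $G/N$ is extremal. Then $N$ is not a $p$-group.

If $p$ is odd, then (a) and Lemma~\ref{lem-quotient}(ii) give more than
$\sqrt{p-1}$ irreducible $p$-rational characters of $G$. To these we add
the $\sqrt{p-1}$ non-linear irreducible characters of $G/N$, which are
$p'$-rational and not $p$-rational. If $p=2$, then $G/N$ has two
rational characters and we need a third character. For non-abelian $N$
it is given by (c). For abelian $N$, the group $G$ is cyclic or dihedral
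of order twice an odd prime, and all its characters are $2$-rational.
\end{proof}

We end with a remark on Section~\ref{sec-linear}. Its only use of the
classification is \eqref{eq-jordan} for $d\geq3$, and the much weaker
bound $|X:\bZ(X)|\leq\max\{37,d^2\}^{d-1}$ would serve equally well. A
classification-free proof of that bound would therefore give one of
Theorem~\ref{thm-classes} for all $p$-solvable groups.


\end{document}
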